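\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\Lmod}{\operatorname{Lmod}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\arraystretch}{1.2}

\title{A short proof of the classification of Lipschitz unimodal function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\parskip .2cm

\begin{abstract}
Nguyen, Ruas and Trivedi classified the Lipschitz unimodal isolated singularities $f:(\C^n,0)\to(\C,0)$ of corank $2$ with non-zero $4$-jet: they are those which deform to $J_{10}$ and not to $J_{3,0}$. We give a short proof of this theorem. It starts from Arnold's normal forms and needs neither computer algebra nor the classification of Lipschitz simple germs. It also shows that $J_{k,0}$ has Lipschitz modality $k-1$, and that a singularity of corank at least $2$ with zero $5$-jet has Lipschitz modality at least $2$.
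\end{abstract}

\maketitle

\section{Introduction}

Arnold \cite{Arnold} organized the isolated singularities of function germs by their modality, and found normal forms for all those of corank $2$ with non-zero $4$-jet. If bi-Lipschitz changes of coordinates are allowed, some of his moduli disappear. Henry and Parusi\'nski \cite{HP} discovered that others survive, starting with the modulus of the class $J_{10}=J_{2,0}$. Nguyen, Ruas and Trivedi \cite{NRT1} then proved that the Lipschitz simple germs are exactly those which do not deform to $J_{10}$.

In \cite{NRT2} the same authors defined the Lipschitz modality of a germ, and listed the Lipschitz unimodal germs of corank $2$ with non-zero $4$-jet. Their proof, the only one we know of, has three long parts. The two moduli of $J_{3,0}$ are detected by an analysis with four cases. Deformations to $J_{3,0}$ are excluded by computations with Taylor coefficients and by the equimultiplicity of $\mu$-constant families. Ten families are trivialized by means of Newton polyhedra and explicit identities in their Jacobian ideals, many of them found with \textsc{Singular}. The proof also relies on the classification in \cite{NRT1}.

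In this paper each of the three parts is replaced by one short argument that applies to all the classes at once.

\textbf{Step 1.} We write a generic germ of $J_{k,0}$ as $x^3-3xy^{2k}+a(y)y^{3k}$. The polar arcs are then exactly $x=\pm y^k$, and the sum and difference of the values on them give $k-1$ invariants (Section~\ref{sec3}). The use of polar values is due to \cite{HP}. The comparison of two polar arcs beyond the leading term is due to Nguyen \cite{Ng} and to Migus, P\u aunescu and Tib\u ar \cite{MPT}.

\textbf{Step 2.} For $k=2,3$ we prove that a plane germ with non-zero $4$-jet deforms to $J_{k,0}$ if and only if it lies in the ideal $(x,y^k)^3$ in some coordinates. Sufficiency for $k=3$ was observed in \cite{NRT2}. Necessity follows by counting the roots of a polynomial of degree at most $4$. The non-adjacencies can then be read off the normal forms (Section~\ref{sec4}).

\textbf{Step 3.} We extend the triviality criterion of Fernandes and Ruas \cite{FR} to plane germs whose quasihomogeneous initial part has a non-isolated singularity. The idea is to use, besides $\partial_x$ and $\partial_y$, a third vector field which annihilates the initial part. What remains for each family, including the Lipschitz simple ones, is to compare two degrees (Section~\ref{sec5}).

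The classification is Theorem~\ref{main}. Its list corrects a few misprints in that of \cite{NRT2}; see Remark~\ref{misprints}. Section~\ref{sec7} contains two by-products.

For non-negative functions, $\varphi\lesssim\psi$ means that $\varphi\le C\psi$ near the origin for some constant $C$, and $\varphi\sim\psi$ means $\varphi\lesssim\psi\lesssim\varphi$. We write $z^2$ for $\sum z_i^2$.

\section{Definitions and preliminary results}\label{sec2}

Let $\m_n$ be the maximal ideal in the ring of holomorphic germs on $(\C^n,0)$. Two germs $f,g\in\m_n$ are \emph{smoothly} (resp.\ \emph{Lipschitz}) \emph{equivalent} if $f=g\circ h$ for a biholomorphic (resp.\ bi-Lipschitz) germ $h$ of $(\C^n,0)$. We identify $N$-jets of germs in $\m_n$ with polynomials of degree at most $N$.

\subsection{Lipschitz modality}
Let $f\in\m_n^2$ have an isolated singularity, with Milnor number $\mu(f)$, and fix any $N>\mu(f)$. The Milnor number is upper semicontinuous, and an isolated singularity is $(\mu+1)$-determined \cite[\S I.2]{GLS}. So there is an open ball $U$ centred at $j^Nf$ such that every germ with $N$-jet in $U$ has Milnor number at most $\mu(f)$ and is smoothly equivalent to that jet. The letter $U$ will always denote such a ball.

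\begin{defn}[\cite{NRT2}]
Let $m$ be the largest real dimension at $j^Nf$ of a semialgebraic set $S\subset U$ which has $j^Nf$ in its closure and whose elements are pairwise Lipschitz inequivalent. The \emph{Lipschitz modality} of $f$ is $\Lmod(f)=\lfloor m/2\rfloor$. The germ is \emph{Lipschitz unimodal} if $\Lmod(f)=1$.
\end{defn}

We say that $f$ \emph{deforms to} a class of singularities if $j^Nf$ is a limit of jets of germs in that class. Equivalently, some analytic deformation of $f$ meets the class for arbitrarily small values of its parameters. Both notions are invariant under smooth equivalence.

We use three standard facts on semialgebraic sets \cite{vdD}: their projections are semialgebraic, a semialgebraic family of non-empty sets has a semialgebraic section, and a semialgebraic bijection preserves dimension.

\subsection{The splitting lemma}
A germ of corank $r$ is smoothly equivalent to $g(x_1,\dots,x_r)+z^2$, where $g\in\m_r^3$ is unique up to smooth equivalence \cite[\S I.2]{GLS}. As in \cite{NRT2}, names of classes and phrases such as ``non-zero $4$-jet'' refer to $g$.

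Suppose that $f=g(x,y)+z^2$ is a polynomial of degree at most $N$, and let $f'\in U$ be singular and close to $f$. The equations $\partial f'/\partial z=0$ define $z=z(x,y)$. By the Morse lemma with parameters, $f'$ is smoothly equivalent to $g'+z^2$, where
\begin{equation}\label{split}
g'(x,y)=f'(x,y,z(x,y)).
\end{equation}
Each Taylor coefficient of $g'$ depends continuously on $f'$.

\subsection{The corank 2 singularities with non-zero 4-jets}
We need the following part of the smooth classification. The last column of Tables \ref{t2} and \ref{t3} is explained in Section~\ref{sec4}.

\begin{thm}[Arnold \cite{Arnold}; see also {\cite[\S\S15--16]{AGV}}]\label{arnold}
An isolated singularity $g\in\m_2^2$ with $j^4g\neq0$ is smoothly equivalent to one of the simple germs
$$A_j: x^2+y^{j+1},\quad D_j: x^2y+y^{j-1},\quad E_6: x^3+y^4,\quad E_7: x^3+xy^3,\quad E_8: x^3+y^5,$$
to a germ in Tables \ref{t1}--\ref{t3}, or to a normal form of one of the following classes.
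\begin{itemize}
\item[(a)] $J_{k,p}$, $E_{6k}$, $E_{6k+1}$, $E_{6k+2}$ with $k\ge3$, $p\ge0$; $Z_{1,p}$ with $p\ge2$; $Z_{18}$, $Z_{19}$; $Z_{l,p}$, $Z_{6l+11}$, $Z_{6l+12}$, $Z_{6l+13}$ with $l\ge2$, $p\ge0$; and $W_{1,p}$ with $p\ge3$. These normal forms involve only monomials $x^iy^j$ with $3i+j\ge9$.
\item[(b)] The classes $X$, $Y$, $Z$, $W$ with Arnold's index $k\ge2$. These normal forms contain $x^4$ and involve only monomials $x^iy^j$ with $2i+j\ge8$.
\end{itemize}
For $k\ge2$ the class $J_{k,0}$ has Milnor number $6k-2$ and normal form
\begin{equation}\label{Jk}
x^3+bx^2y^k+y^{3k}+c(y)xy^{2k+1},\qquad 4b^3+27\ne0,\quad \deg c\le k-3.
\end{equation}
It contains every germ whose initial part for the weights $(k,1)$ is $y^{3k}P(x/y^k)$, where $P$ is a cubic with three distinct roots.
\end{thm}

\begin{table}[ht]
\footnotesize\centering
\caption{Smooth modality $1$, first list}\label{t1}
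\begin{tabular}{|c|c|c|c|}\hline
Name & Normal form & Restrictions & $\mu$\\\hline
$X_9$ & $x^4+y^4+tx^2y^2$ & $t^2\ne4$ & $9$\\
$X_{1,1}=T_{2,4,5}$ & $x^4+x^2y^2+ty^5$ & $t\ne0$ & $10$\\
$Y^1_{1,1}=T_{2,5,5}$ & $x^2y^2+t(x^5+y^5)$ & $t\ne0$ & $11$\\
$Z_{11}$ & $x^3y+y^5+txy^4$ & & $11$\\
$W_{12}$ & $x^4+y^5+tx^2y^3$ & & $12$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\footnotesize\centering
\caption{Smooth modality $1$, second list}\label{t2}
\begin{tabular}{|c|c|c|c|c|}\hline
Name & Normal form & Restrictions & $\mu$ & Obstruction\\\hline
$J_{10}$ & $x^3+sx^2y^2+y^6$ & $4s^3+27\ne0$ & $10$ & $P_6=u^3+su^2+1$\\
$J_{2,p}$ & $x^3+x^2y^2+sy^{6+p}$ & $s\ne0$, $p\ge1$ & $10+p$ & $P_6=u^3+u^2$\\
$E_{12}$ & $x^3+y^7+sxy^5$ & & $12$ & $P_7=su+1$\\
$E_{13}$ & $x^3+xy^5+sy^8$ & & $13$ & $P_7=u$\\
$E_{14}$ & $x^3+y^8+sxy^6$ & & $14$ & $P_6=u^3$, $P_8=su+1$\\
$X_{1,p}$ & $x^4+x^2y^2+sy^{4+p}$ & $s\ne0$, $p\ge2$ & $9+p$ & no triple tangent\\
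$Y^1_{p,q}$ & $x^{4+q}+sx^2y^2+y^{4+p}$ & $s\ne0$, $p\ge2$, $p\ge q\ge1$ & $9+p+q$ & no triple tangent\\
$Z_{12}$ & $x^3y+xy^4+sx^2y^3$ & & $12$ & $P_6=u$\\
$Z_{13}$ & $x^3y+y^6+sxy^5$ & & $13$ & $P_6=1$\\
$W_{13}$ & $x^4+xy^4+sy^6$ & & $13$ & $P_6=u+s$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\footnotesize\centering
\caption{Smooth modality $2$}\label{t3}
\begin{tabular}{|c|c|c|c|c|}\hline
Name & Normal form & Restrictions & $\mu$ & Obstruction\\\hline
$Z_{1,0}$ & $x^3y+sx^2y^3+y^7+txy^6$ & $4s^3+27\ne0$ & $15$ & $P_7=u^3+su^2+1$\\
$Z_{1,1}$ & $x^3y+x^2y^3+sy^8+ty^9$ & $s\ne0$ & $16$ & $P_8=s$\\
$Z_{17}$ & $x^3y+y^8+sxy^6+txy^7$ & & $17$ & $P_7=u^3$, $P_8=su+1$\\
$W_{1,0}$ & $x^4+sx^2y^3+y^6+tx^2y^4$ & $s^2\ne4$ & $15$ & $P_6=1$\\
$W_{1,1}$ & $x^4+x^2y^3+sy^7+ty^8$ & $s\ne0$ & $16$ & $P_7=u^2+s$\\
$W_{1,2}$ & $x^4+x^2y^3+sy^8+ty^9$ & $s\ne0$ & $17$ & $P_7=u^2$, $P_8=u^4+s$\\
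$W^{\#}_{1,2q-1}$ & $(x^2+y^3)^2+(s+ty)xy^{4+q}$ & $s\ne0$, $q\ge1$ & $14+2q$ & $P_6=1$\\
$W^{\#}_{1,2q}$ & $(x^2+y^3)^2+(s+ty)x^2y^{3+q}$ & $s\ne0$, $q\ge1$ & $15+2q$ & $P_6=1$\\
$W_{17}$ & $x^4+xy^5+sy^7+ty^8$ & & $17$ & $P_7=u+s$\\
$W_{18}$ & $x^4+y^7+sx^2y^4+tx^2y^5$ & & $18$ & $P_7=1$\\\hline
\end{tabular}
\end{table}

Our form of $Y^1_{1,1}$ comes from Arnold's $x^5+ax^2y^2+y^5$ by a homothety. The parameters named $t$ are those that will turn out to be Lipschitz trivial.

\section{Lipschitz modality of $J_{k,0}$}\label{sec3}

In this section we prove the lower bounds. Fix $k\ge2$. For a convergent series $a(y)=\sum a_jy^j$ put
$$f_a(x,y,z)=x^3-3xy^{2k}+a(y)y^{3k}+z^2,\qquad z\in\C^{n-2}.$$

\begin{lem}\label{inv}
If $f_a$ and $f_{\tilde a}$ are Lipschitz equivalent, then $a_j^{6k}=\tilde a_j^{6k}$ for $0\le j\le k-2$.
\end{lem}

\begin{proof}
Let $f_a=f_{\tilde a}\circ h$ with $h$ bi-Lipschitz. The norm of a gradient is the upper limit of the absolute difference quotients, so $\|\nabla f_a\|\sim\|(\nabla f_{\tilde a})\circ h\|$. For small $y\ne0$ set
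$$v_\pm=(\pm y^k,y,0),\qquad h(v_\pm)=(X_\pm,Y_\pm,Z_\pm).$$
We have $\nabla f_a(v_\pm)=O(y^{3k-1})$. The $x$- and $z$-derivatives of $f_{\tilde a}$ at $h(v_\pm)$ therefore give
$$X_\pm^2-Y_\pm^{2k}=O(y^{3k-1}),\qquad Z_\pm=O(y^{3k-1}).$$
Since $\|h(v_\pm)\|\sim|y|$, we get first $X_\pm=O(y^k)$, then $|Y_\pm|\sim|y|$, and then
$$X_\pm=Y_\pm^k\bigl(\epsilon_\pm+O(y^{k-1})\bigr),\qquad \epsilon_\pm\in\{1,-1\}.$$
Put $Y=Y_+$. As $\|v_+-v_-\|=2|y|^k$, we have $Y_-=Y+O(y^k)$. Let $y\to0$ along a sequence on which the signs $\epsilon_\pm$ are constant and $Y/y$ has a limit $\zeta$. The equalities $f_a(v_\pm)=f_{\tilde a}(h(v_\pm))$ read
\begin{equation}\label{values}
(a(y)\mp2)\,y^{3k}=(\tilde a(Y)-2\epsilon_\pm)\,Y^{3k}+O(y^{4k-1}).
\end{equation}
Their difference shows that $\epsilon_-=-\epsilon_+$ and $(Y/y)^{3k}=\epsilon_++O(y^{k-1})$. Hence $\zeta^{3k}=\epsilon_+$ and $Y=\zeta y+O(y^k)$. Their sum now gives $a(y)=\zeta^{3k}\tilde a(\zeta y)+O(y^{k-1})$. Thus $a_j=\zeta^{3k+j}\tilde a_j$ for $j\le k-2$, with $\zeta^{6k}=1$.
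\end{proof}

\begin{thm}\label{lower}
If an isolated singularity $f$ deforms to $J_{k,0}$, then $\Lmod(f)\ge k-1$.
\end{thm}

\begin{proof}
Note that $N>\mu(f)\ge6k-2$. Let $\Sigma\subset U$ consist of the jets in $U$ of the form $j^N(f_a\circ\varphi)$ with $\varphi$ biholomorphic. By Lemma~\ref{inv},
$$\Phi:\Sigma\to\C^{k-1},\qquad j^N(f_a\circ\varphi)\mapsto(a_0^{6k},\dots,a_{k-2}^{6k}),$$
is well defined and constant on Lipschitz classes. It is semialgebraic, since $a$ and $\varphi$ may be taken polynomial of degree at most $N$.

If $b\ne0$, completing the cube turns \eqref{Jk} into $x^3+\alpha(y)y^{2k}x+\beta(y)y^{3k}$ with $\alpha(0)=-b^2/3\ne0$, and a change of the coordinate $y$ makes $\alpha=-3$. We can always achieve $b\neq0$ by a small perturbation. So $\Sigma$ meets every open ball $U_r$ of radius $r$ about $j^Nf$. Varying $a$, we see that the non-empty sets $\Omega_r=\Phi(\Sigma\cap U_r)$ are open.

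It remains to choose a section of $\Phi$ which accumulates at $j^Nf$. By compactness, some point $\omega_0$ of the sphere $\C^{k-1}\cup\{\infty\}$ lies in the closure of every $\Omega_r$. Let $\chi(\omega)$ be the chordal distance from $\omega$ to $\omega_0$. For $\omega\in\Phi(\Sigma)\setminus\{\omega_0\}$ choose semialgebraically $\sigma(\omega)\in\Phi^{-1}(\omega)$ with
$$\|\sigma(\omega)-j^Nf\|<\dist(j^Nf,\Phi^{-1}(\omega))+\chi(\omega).$$
The map $\sigma$ is injective, and the elements of its image $S$ are pairwise Lipschitz inequivalent. For each $r$, it sends the non-empty open set $\{\omega\in\Omega_r:0<\chi(\omega)<r\}$ into $U_{2r}$. Hence $S$ has dimension $2(k-1)$ at $j^Nf$.
\end{proof}

\section{Germs that deform to $J_{10}$ and to $J_{3,0}$}\label{sec4}

The aim of this section is the following result.

\begin{thm}\label{adj}
Let $f$ be an isolated singularity of corank $2$ with non-zero $4$-jet.
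\begin{itemize}
\item[(i)] $f$ does not deform to $J_{10}$ if and only if it is simple or belongs to a class of Table~\ref{t1}.
\item[(ii)] $f$ does not deform to $J_{3,0}$ if and only if it is simple or belongs to a class of Tables \ref{t1}--\ref{t3}.
\end{itemize}
\end{thm}

For $k\ge2$, let $\cC_k$ be the set of germs $g\in\m_2$ which lie in $(X,Y^k)^3$ for some local coordinates $(X,Y)$. This ideal is generated by the monomials $X^iY^j$ with $ki+j\ge3k$. Clearly $\cC_3\subset\cC_2$.

\begin{lem}\label{easy}
If $g\in\cC_k$ has an isolated singularity, then $g+z^2$ deforms to $J_{k,0}$.
\end{lem}

\begin{proof}
The part of $g$ of degree $3k$ for the weights $(k,1)$ is $Y^{3k}P(X/Y^k)$ with $\deg P\le3$. The polynomial $P(u)+\tau(u^3+1)$ has three distinct roots for large $\tau$, hence for all but finitely many $\tau$. For these values $g+\tau(X^3+Y^{3k})$ is of class $J_{k,0}$.
\end{proof}

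The ideal $(X,Y^k)$ equals $(X)+\m_2^k$. So if the curve $X=0$ is tangent to $x=0$, then $(X,Y^2)=(x,y^2)$ and $(X,Y^3)=(x-cy^2,y^3)$ for some $c\in\C$. Write
$$g(uy^2,y)=\sum_d P_d(u)\,y^d .$$
A monomial $x^iy^j$ contributes $u^i$ to $P_{2i+j}$, so $\deg P_d\le d/2$. Likewise $(x-cy^2)^iy^j$ contributes $(u-c)^i$ to $P_d$, where $d=2i+j$, and the inequality $3i+j\ge9$ means $i\ge9-d$. Therefore
\begin{equation}\label{test}
g\in(x-cy^2,y^3)^3\iff (u-c)^{9-d}\text{ divides }P_d\text{ for every }d\le8.
\end{equation}

\begin{lem}\label{closed}
Let $k\in\{2,3\}$. If germs $g_\nu\in\cC_k$ converge coefficientwise to a germ $g$ with $j^4g\ne0$, then $g\in\cC_k$.
\end{lem}

\begin{proof}
Compose each $g_\nu$ with a unitary map so that its curve $X=0$ becomes tangent to $x=0$. Along a subsequence these maps converge, and we compose $g$ with their limit. For $k=2$ all the $g_\nu$ now lie in $(x,y^2)^3$, and so does $g$.

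For $k=3$ we have $g_\nu\in(x-c_\nu y^2,y^3)^3$. If a subsequence of $(c_\nu)$ converges, the divisibilities in \eqref{test} pass to the limit and we are done. Suppose that $c_\nu\to\infty$. Take a monomial $x^iy^j$ of $g$ with $i+j\le4$, and put $d=2i+j\le8$. Then $P_d$ is non-zero, of degree at least $i$. For large $\nu$, the corresponding polynomial $P_{d,\nu}$ of $g_\nu$ is non-zero and, by Hurwitz's theorem, has at least $i$ roots in a fixed disc, counted with multiplicity. Outside that disc it has the root $c_\nu$, of multiplicity at least $9-d$. This gives the contradiction
\[4\ge\deg P_{d,\nu}\ge i+9-d=9-(i+j)\ge5.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{adj}]
We may assume that $f=g(x,y)+z^2$ is a polynomial of degree at most $N$. Let $k\in\{2,3\}$. If $f$ is a limit of jets of class $J_{k,0}$, the associated germs \eqref{split} converge to $g$. They lie in $\cC_k$, by \eqref{Jk} and the uniqueness in the splitting lemma. By Lemmas \ref{easy} and \ref{closed}, $f$ therefore deforms to $J_{k,0}$ if and only if $g\in\cC_k$. It remains to test the normal forms of Theorem~\ref{arnold}.

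Those in (a) lie in $(x,y^3)^3$. For those in (b), $P_d=0$ when $d\le7$ and $P_8$ is a quartic, so \eqref{test} holds with $c$ any root of $P_8$. Hence all of them are in $\cC_3$. The germs in Tables \ref{t2} and \ref{t3} lie in $(x,y^2)^3$, hence in $\cC_2$.

For the negative statements, let $\ell$ be the linear part of $X$, and let $H$ be the lowest homogeneous part of $g$, which has degree at most $4$.

If $g\in(X,Y^2)^3$, then $H$ is a constant times $\ell^3$ or a quartic divisible by $\ell^2$. This excludes $A_j$, $D_j$ and $X_9$. For $E_6$, $E_7$, $E_8$ and the rest of Table~\ref{t1} it makes $\ell$ proportional to $x$, up to the symmetry $x\leftrightarrow y$ of $Y^1_{1,1}$. But each of these normal forms contains $y^4$, $xy^3$ or $y^5$, and so is not in $(x,y^2)^3$. Thus no simple germ and no germ of Table~\ref{t1} is in $\cC_2$.

If $g\in(X,Y^3)^3$, then $\ell^3$ divides $H$. This excludes $X_{1,p}$ and $Y^1_{p,q}$. In the other rows of Tables \ref{t2} and \ref{t3} it makes $\ell$ proportional to $x$. By \eqref{test}, there would then be a $c$ with
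$$(u-c)^3\mid P_6,\qquad (u-c)^2\mid P_7,\qquad (u-c)\mid P_8 .$$
The polynomials in the last column of the tables show that there is none. Thus no germ of these tables is in $\cC_3$.
\end{proof}

\section{Lipschitz triviality of families}\label{sec5}

In this section we prove one triviality criterion and apply it to Tables \ref{t1} and \ref{t3}.

\subsection{A criterion}
Fix a rational number $w=\alpha/\beta\ge1$, with $\alpha,\beta$ positive integers. Here a function $\phi$ on $\C^2\setminus\{0\}$ is called \emph{homogeneous of degree $e$} if $\phi(r^wx,ry)=r^e\phi(x,y)$ for all $r>0$. The function $\rho=(|x|^{2\beta}+|y|^{2\alpha})^{1/(2\alpha)}$ is smooth, positive and homogeneous of degree $1$. The \emph{filtration} $\fil(\theta)$ of a polynomial $\theta$ is the least degree, in this sense, of its monomials.

\begin{thm}\label{crit}
Let $F_t=g+t\theta$ be a family of polynomials in $x,y$, where $t$ runs through a connected open set $T\subset\C$. Let $d>0$ satisfy
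$$\fil(\theta)\ge d+w-1 .$$
Write $F_t=A+B_t+C_t$, where $A$, $B_t$ and $C_t$ collect the terms of degree $<d$, $=d$ and $>d$. Assume one of the following:
\begin{itemize}
\item[(a)] $A=0$, and no $B_t$ has a critical point outside the origin;
\item[(b)] $A$ is non-constant and homogeneous, and no $B_t$ vanishes at a critical point of $A$ outside the origin.
\end{itemize}
Then the germs $F_t$, $t\in T$, are all Lipschitz equivalent.
\end{thm}

Case (a) is essentially the criterion of \cite{FR}. Both cases are proved with a vector field of the kind introduced by Kuo \cite{Kuo}.

\begin{proof}
It suffices to let $t$ vary in a closed disc $D\subset T$. Let $\cS^e$ be the space of smooth functions $\phi(x,y,t)$, defined for small $(x,y)\ne0$ and $t\in D$, such that
$$|\phi|\lesssim\rho^e,\qquad \|\nabla\phi\|\lesssim\rho^{e-w}$$
uniformly in $t$. Here $\nabla$ is the real gradient in $(x,y)$. Since $w\ge1$, this space contains the smooth functions which are homogeneous of degree at least $e$. We have $\cS^e\cS^{e'}\subset\cS^{e+e'}$, and $1/\phi\in\cS^0$ if $\phi\in\cS^0$ is bounded away from zero.

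\textbf{Claim.} There are finitely many vector fields $\eta_i$, combinations of $\partial_x$ and $\partial_y$ with coefficients in $\cS^{1-d}$, such that each $\eta_iF_t$ is a finite sum of smooth homogeneous functions of degree $\ge0$, and the parts of degree $0$ have no common zero in $(\C^2\setminus\{0\})\times D$.

The initial part of $F_t$ is $B_t$ in case (a) and $A$ in case (b). Let $d_0\le d$ be its degree, and take
$$\eta_1=\rho^{w-d_0}\partial_x,\qquad \eta_2=\rho^{1-d_0}\partial_y .$$
The degree $0$ parts of $\eta_1F_t$ and $\eta_2F_t$ vanish together exactly at the critical points of the initial part. This settles case (a). In case (b) consider also
$$\eta=\frac{A_y\,\partial_x-A_x\,\partial_y}{\gcd(A_x,A_y)} .$$
Its coefficients are coprime homogeneous polynomials, of degrees $e+w$ and $e+1$ for some $e$. Their common zeros form a finite set invariant under the weighted scalings, so $\eta$ does not vanish outside the origin. Put $\eta_3=\rho^{-d-e}\eta$; its coefficients lie in $\cS^{1-d}$. Since $\eta A=0$, the function $\eta_3F_t$ is the sum of $\rho^{-d-e}\eta B_t$, of degree $0$, and of terms of positive degree.

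Let $v\ne0$ be a critical point of $A$, and let $E=wx\partial_x+y\partial_y$ be the Euler field. From $EA=d_0A$ we get $A(v)=0$. The reduced curve $\{A=0\}$ is smooth at $v$, again because its singular set is finite and invariant under scaling. The flows of $\eta$ and $E$ both preserve this curve, and neither field vanishes at $v$. So $\eta(v)=\lambda E(v)$ with $\lambda\ne0$, and $(\eta B_t)(v)=\lambda\, d\, B_t(v)\ne0$. The claim is proved.

By the claim and the compactness of $\{\rho=1\}\times D$, the function $\sum|\eta_iF_t|^2\in\cS^0$ is bounded away from zero near the origin. The vector field
$$\xi_t=-\theta\,\frac{\sum_i\overline{\eta_iF_t}\;\eta_i}{\sum_i|\eta_iF_t|^2}$$
satisfies $\xi_tF_t=-\theta$, and its coefficients lie in $\cS^{d+w-1}\cS^{1-d}\subset\cS^w$. They therefore tend to $0$ at the origin and have bounded gradients. Extended by $\xi_t(0)=0$, the field is continuous, and Lipschitz in $(x,y)$ uniformly in $t$.

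Let $t$ move along a segment in $D$. Along a solution of $\dot v=\dot t\,\xi_t(v)$, the derivative of $F_t(v)$ is $\dot t\,(\theta+\xi_tF_t)=0$. By Gronwall's inequality, the flow consists of bi-Lipschitz germs fixing the origin. These are the required equivalences.
\end{proof}

\subsection{Application to the normal forms}

\begin{thm}\label{triv}
In each family of Tables \ref{t1} and \ref{t3}, with any number of squares added, the Lipschitz class does not depend on $t$.
\end{thm}

\begin{proof}
Fix $s$, if it occurs. The admissible values of $t$ form a connected open set. Apply Theorem~\ref{crit} with the following data, and extend the equivalences by the identity in $z$.
\begin{center}
\footnotesize
\begin{tabular}[t]{|c|c|c|c|c|}\hline
Case (a) & $B_t$ & $w$ & $d$ & $\fil(\theta)$\\\hline
$X_9$ & $x^4+y^4+tx^2y^2$ & $1$ & $4$ & $4$\\
$Z_{11}$ & $x^3y+y^5$ & $4/3$ & $5$ & $16/3$\\
$W_{12}$ & $x^4+y^5$ & $5/4$ & $5$ & $11/2$\\
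$Z_{1,0}$ & $x^3y+sx^2y^3+y^7$ & $2$ & $7$ & $8$\\
$Z_{17}$ & $x^3y+y^8$ & $7/3$ & $8$ & $28/3$\\
$W_{1,0}$ & $x^4+sx^2y^3+y^6$ & $3/2$ & $6$ & $7$\\
$W_{17}$ & $x^4+xy^5$ & $5/3$ & $20/3$ & $8$\\
$W_{18}$ & $x^4+y^7$ & $7/4$ & $7$ & $17/2$\\\hline\hline
Case (b) & $A$ & $w$ & $d$ & $\fil(\theta)$\\\hline
$X_{1,1}$ & $x^2(x^2+y^2)$ & $1$ & $5$ & $5$\\
$Z_{1,1}$ & $x^2y(x+y^2)$ & $2$ & $8$ & $9$\\
$W_{1,p}$, $p=1,2$ & $x^2(x^2+y^3)$ & $3/2$ & $6+p$ & $7+p$\\
$Y^1_{1,1}$ & $x^2y^2$ & $1$ & $5$ & $5$\\
$W^{\#}_{1,p}$, $p\ge1$ & $(x^2+y^3)^2$ & $3/2$ & $6+p/2$ & $7+p/2$\\\hline
\end{tabular}
\end{center}
In every row $\fil(\theta)\ge d+w-1$. In case (a), $B_t$ has no multiple factor. In the first three rows of case (b), the critical set of $A$ is $x=0$ and $B_t$ is a non-zero multiple of a power of $y$. For $Y^1_{1,1}$ the critical set is $xy=0$ and $B_t=t(x^5+y^5)$. For $W^{\#}_{1,p}$ it is the cusp $x^2+y^3=0$ and $B_t$ is a non-zero monomial. So the hypotheses hold in each row.
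\end{proof}

\section{Classification of Lipschitz unimodal germs}\label{sec6}

We can now prove the classification \cite[Theorem 6.1 and Corollary 6.3]{NRT2}.

\begin{thm}\label{main}
Let $f:(\C^n,0)\to(\C,0)$ be an isolated singularity of corank $2$ with non-zero $4$-jet. The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is Lipschitz unimodal;
\item[(ii)] $f$ is smoothly equivalent to $g+z^2$, with $g$ in Table \ref{t2} or Table \ref{t3};
\item[(iii)] $f$ deforms to $J_{10}$ and does not deform to $J_{3,0}$.
\end{itemize}
Moreover, $\Lmod(f)=0$ if and only if $f$ is simple or belongs to a class of Table~\ref{t1}.
\end{thm}

\begin{proof}
By Theorem~\ref{adj}, it suffices to show for $k=2,3$ that $\Lmod(f)\ge k-1$ if and only if $f$ deforms to $J_{k,0}$. One implication is Theorem~\ref{lower}.

Suppose that $f$ does not deform to $J_{k,0}$. We may assume that $f=g+z^2$ is a polynomial of degree at most $N$. Shrink $U$ so that it contains no jet of class $J_{k,0}$; then no element of $U$ deforms to $J_{k,0}$. By \eqref{split}, we may also assume that every singular element of $U$ is of type $A_j$ or has corank $2$ and non-zero $4$-jet. The Milnor number is bounded on $U$. So, by Theorem~\ref{adj}, $U$ is covered by:
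\begin{itemize}
\item the orbit of non-singular germs, finitely many simple orbits, and the classes of Table~\ref{t1};
\item only if $k=3$, finitely many classes of Tables \ref{t2} and \ref{t3}.
\end{itemize}

Let $S\subset U$ be a semialgebraic set of pairwise Lipschitz inequivalent jets. By Theorem~\ref{triv}, each class of the first kind contains at most one point of $S$. If $k=2$, then $S$ is finite and $\Lmod(f)=0$.

Let $k=3$, and let $S'$ be the part of $S$ in one class of the second kind. Its points are the jets in $S$ of the form $j^N((G+z^2)\circ\varphi)$, with $G$ in the corresponding row of the tables and $\varphi$ an invertible $N$-jet. Hence $S'$ is semialgebraic, and we can choose $G$ semialgebraically for each of its points. By Theorem~\ref{triv}, the parameter $s$ of $G$ determines the Lipschitz class. So $s:S'\to\C$ is injective, and $\dim S'\le2$. It follows that $\dim S\le2$ and $\Lmod(f)\le1$.
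\end{proof}

\begin{rem}\label{misprints}
Tables \ref{t2} and \ref{t3} differ in four places from the table printed in \cite[Theorem 6.1]{NRT2}.
\begin{itemize}
\item That table lists $Q_{12}$, which has corank $3$, and omits $Z_{13}$.
\item Its range of indices for the series $Y^1$ admits $Y^1_{1,1}=T_{2,5,5}$, which is Lipschitz simple.
\item Its restriction for $Z_{1,0}$ reads $3s^3+27\ne0$.
\item Its normal form for $Z_{17}$ lacks the parameter $t$.
\end{itemize}
The first two corrections agree with \cite[Theorem 2.2]{NRT2}, and the last two with \cite[Theorem 4.1]{NRT2}.
\end{rem}

\section{Final remarks and open questions}\label{sec7}

For $k\ge2$, Arnold's normal forms of $J_{k,p}$ $(p\ge0)$, $E_{6k}$, $E_{6k+1}$ and $E_{6k+2}$ lie in $(x,y^k)^3$ and have smooth modality $k-1$. By Lemma~\ref{easy} and Theorem~\ref{lower}, their Lipschitz modality is at least $k-1$. The count of parameters in the last proof shows that it cannot exceed the smooth modality. So the two modalities coincide for all germs of corank $2$ with non-zero $3$-jet.

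Lemma~\ref{closed} fails without the hypothesis on the $4$-jet, since $c_\nu$ may then tend to infinity. This yields a sharper form of \cite[Proposition 6.4]{NRT2}, where the $6$-jet is assumed to vanish.

\begin{prop}
An isolated singularity of corank $r\ge2$ with zero $5$-jet deforms to $J_{3,0}$, and so has Lipschitz modality at least $2$.
\end{prop}

\begin{proof}
Adding a small multiple of $x_3^2+\dots+x_r^2$ produces a germ of corank $2$ with zero $5$-jet. A limit of germs that deform to $J_{3,0}$ does so too. We may therefore assume that the germ is $g+z^2$ with $g\in\m_2^6=(y^2,xy,x^2)^3$.

Write $g$ as a cubic form in $y^2$, $xy$, $x^2$ with holomorphic coefficients, and replace the first of these three arguments by $X=y^2+\tau x$. This defines a deformation $g_\tau$ of $g$. For $\tau\ne0$ the functions $X,y$ are local coordinates and $xy,x^2\in(X,y^3)$, so $g_\tau\in\cC_3$. Now apply Lemma~\ref{easy} and Theorem~\ref{lower}.
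\end{proof}

In corank $2$, the question raised in \cite{NRT2} of whether (i) and (iii) of Theorem~\ref{main} are always equivalent is thus reduced to germs of order $5$.

\begin{question}
Let $g(x,y)$ be an isolated singularity of order $5$ which does not deform to $J_{3,0}$. Must $g+z^2$ be Lipschitz unimodal?
\end{question}

\end{document}
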